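# One contraction for the time-dependent Kohn–Sham equations with classical nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeier, Çaylak, Mercuri, Peletier, Prokert and Scharpach proved local existence and uniqueness of $H^2$ solutions to the time-dependent Kohn–Sham equations coupled with Newtonian point nuclei, for exchange exponents $q\ge 7/2$. We give a short, self-contained proof. It uses only the free Schrödinger group, and one Lipschitz estimate yields existence, uniqueness and $H^2$ regularity. The proof works for every $q>1$, including the physical exponent $q=4/3$, which those authors left open.

## 1. Introduction

### The theorem

Fix integers $N,n\ge1$, charges $Z_j\in\mathbb N$ and masses $M_j>0$ for $1\le j\le n$, and $\lambda\in\mathbb R$. The unknowns are the orbitals $\psi(t):\mathbb R^3\to\mathbb C^N$ and the nuclear positions $X(t)=(X_1,\dots,X_n)\in\mathbb R^{3n}$. The electron density is $|\psi|^2=\sum_{k=1}^N|\psi_k|^2$. The system is

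$$
i\dot\psi=-\tfrac12\Delta\psi+G(\psi,X),\qquad \ddot X=A(\psi,X),\tag{1}
$$

where

$$
G(u,X)=-\sum_{j=1}^n\frac{Z_j}{|\cdot-X_j|}\,u+\Big(\frac1{|\cdot|}*|u|^2\Big)u+\lambda|u|^{2q-2}u,
$$

$$
A_j(u,X)=\frac{Z_j}{M_j}\bigg[\int\frac{x-X_j}{|x-X_j|^3}\,|u(x)|^2\,dx+\sum_{l\ne j}Z_l\frac{X_j-X_l}{|X_j-X_l|^3}\bigg].
$$

**Theorem.** *Let $q>1$, $\psi^0\in H^2(\mathbb R^3;\mathbb C^N)$ and $X^0,V^0\in\mathbb R^{3n}$, with $X_j^0\neq X_l^0$ for $j\ne l$. Then there is $\tau>0$ such that (1) has exactly one solution*

$$
\psi\in C^1([0,\tau];L^2)\cap C([0,\tau];H^2),\qquad X\in C^2([0,\tau];\mathbb R^{3n})
$$

*with $\psi(0)=\psi^0$, $X(0)=X^0$ and $\dot X(0)=V^0$.*

### Previous results

For $q\ge7/2$ this is Theorem 1.1 of Baumeier et al. [1]. To my knowledge, theirs is the only earlier proof. It follows the scheme of Cancès and Le Bris [5], who proved global existence and uniqueness for the corresponding Hartree–Fock system, using Yajima's theory of time-dependent Hamiltonians [10].

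Baudouin [2] treated a Hartree–Fock model with an external electric field, and Cacciafesta, de Suzzoni and Noja [4] treated a Dirac model. Both papers also solve the electronic equation for a given nuclear path and then apply Schauder's theorem. For a static external potential, without nuclear dynamics, Breteaux, Fantechi and Faupin [3] prove $H^1$ well-posedness for $1\le q<3$.

### What is new

The proof below replaces each of the four main parts of the proof in [1].

| Proof in [1] | Proof here |
|---|---|
| Propagator for moving Coulomb singularities and its $H^2$ bounds, quoted from [5, 10] | The free group only |
| Lipschitz estimates for the nonlinearity in $H^2$, the source of the restriction $q\ge7/2$ | No spatial derivative of $G$ is taken |
| Two contractions, continuity of both solution maps, then Schauder's theorem | One contraction on a whole Banach space |
| A separate uniqueness proof in Lorentz spaces | Uniqueness of that fixed point |

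The range $1<q<7/2$ needs no additional argument. In particular, the theorem answers the question about $q=4/3$ in [1, §1.4].

The difficulty in (1) is that the Coulomb force $|x|^{-2}$ is not locally square integrable. It does, however, belong to $L^2+L^{4/3}$, the dual of $L^2\cap L^4$. For this pair of spaces both $G$ and $A$ are Lipschitz near the initial state, and we extend them to globally Lipschitz maps. We solve the extended system by contraction. Since the system is autonomous, the same estimate compares the solution with its time translates. This controls $\dot\psi$, and the equation then controls $\Delta\psi$.

The individual tools are classical. Obtaining $H^2$ regularity from a time derivative is Kato's idea [7], and Yajima [10] combines time differentiation with Strichartz estimates for linear equations with moving singularities. Comparison with time translates is standard for Lipschitz perturbations of semigroups [9, §6.1]. The extension formula in Lemma 1 is McShane's [8]. Lemma 2 is a weak form of the Strichartz estimates, with the usual duality proof [6, §2.3]. The contribution here is to apply these tools to the coupled system as a whole.

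### Notation and background

Lebesgue and Sobolev spaces are over $\mathbb R^3$, and $\|\cdot\|_p$ is the $L^p$ norm. Put

$$
E=L^2\cap L^4,\qquad \|u\|_E=\max(\|u\|_2,\|u\|_4),
$$

$$
E'=L^2+L^{4/3},\qquad \|f\|_{E'}=\inf_{f=f_1+f_2}\big(\|f_1\|_2+\|f_2\|_{4/3}\big).
$$

Both norms are monotone in the pointwise modulus, and $\int|f||u|\le\|f\|_{E'}\|u\|_E$. The space $E'$ is reflexive, being a quotient of $L^2\times L^{4/3}$, and $L^2$ is dense in it. Sobolev's inequalities give $H^1\subset E$, $E'\subset H^{-1}$ and $H^2\subset L^\infty$. Our state space is

$$
\mathcal E=E\times\mathbb R^{3n},\qquad \|(u,X)\|_{\mathcal E}=\|u\|_E+|X|,
$$

and we write $z^0=(\psi^0,X^0)$.

Besides the standard integral inequalities and Banach's fixed point theorem, we use two textbook facts.

- If $Y$ is a reflexive Banach space, every bounded sequence in $L^2([0,T];Y)$ has a weakly convergent subsequence.
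- The free group $U(t)=e^{it\Delta/2}$ satisfies
$$
\|U(t)f\|_4\le C|t|^{-3/4}\|f\|_{4/3}.\tag{2}
$$
This is Riesz–Thorin interpolation between unitarity on $L^2$ and the kernel bound $\|U(t)f\|_\infty\le(2\pi|t|)^{-3/2}\|f\|_1$.

## 2. The Lipschitz estimate

**Lemma 1.** *There are an open ball $\Omega\subset H^2\times\mathbb R^{3n}$ centred at $z^0$ and globally Lipschitz maps*

$$
\widetilde G:\mathcal E\to E',\qquad \widetilde A:\mathcal E\to\mathbb R^{3n}
$$

*that agree with $G$ and $A$ on $\Omega$. Moreover, $\widetilde G$ maps $\mathcal E$ continuously into $L^2$.*

*Proof.* Take $\Omega$ so small that the distances $|X_j-X_l|$, $j\ne l$, have a positive lower bound on it. Choose $R$ such that $\|u\|_E$, $\|u\|_\infty$ and $\|\nabla u\|_E$ are at most $R$ whenever $(u,X)\in\Omega$. In this proof, the constants in $\lesssim$ may depend on $R$.

Let $c_a(x)=|x-a|^{-1}$. Splitting at $|x-a|=1$ shows that

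$$
c_a\in L^2+L^\infty,\qquad c_a^2\in L^{4/3}+L^2=E',\tag{3}
$$

with norms independent of $a$. The triangle inequality gives

$$
|c_a-c_b|\le|a-b|\,c_ac_b\le|a-b|\,(c_a^2+c_b^2).\tag{4}
$$

*The map $G$.* Let $B=\{u\in E:\|u\|_E\le R,\ \|u\|_\infty\le R\}$, with the metric of $E$, and let $u,v\in B$. By (3),

$$
\big\|c_0*(|u|^2-|v|^2)\big\|_\infty\lesssim\big\||u|^2-|v|^2\big\|_2+\big\||u|^2-|v|^2\big\|_1\lesssim\|u-v\|_2 .
$$

Thus $u\mapsto c_0*|u|^2$ is bounded and Lipschitz from $B$ to $L^\infty$, and the Hartree term $(c_0*|u|^2)u$ is Lipschitz from $B$ to $L^2$. So is the exchange term, because the map $\zeta\mapsto|\zeta|^{2q-2}\zeta$ on $\mathbb C^N$ vanishes at $0$ and has real derivative of norm at most $(2q-1)R^{2q-2}$ on $|\zeta|\le R$.

For the nuclear attraction, write $c_au-c_bv=c_a(u-v)+(c_a-c_b)v$. Since $L^2\cdot L^4\subset L^{4/3}$, (3) and (4) give

$$
\|c_au-c_bv\|_{E'}\lesssim\|u-v\|_E+|a-b|.
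$$

In $L^2$ the same two pieces satisfy

$$
\|c_a(u-v)\|_2^2\le2R\int c_a^2\,|u-v|\lesssim\|u-v\|_E,
$$

$$
\|(c_a-c_b)v\|_2^2\le R^2|a-b|^2\int c_a^2c_b^2\lesssim|a-b|\qquad(a\ne b).
$$

The last integral converges, and by scaling it equals $C|a-b|^{-1}$. Hence, on $B\times\mathbb R^{3n}$, the map $G$ is Lipschitz into $E'$ and continuous into $L^2$.

In any normed space, the radial retraction $w\mapsto w/\max(1,\|w\|/R)$ is $2$-Lipschitz. Apply it to $u$ first in the space $E$, and then pointwise in $\mathbb C^N$. This defines a Lipschitz map $P:E\to B$ that is the identity on $B$. The map

$$
\widetilde G(u,X)=G(Pu,X)
$$

has the required properties.

*The map $A$.* The repulsion between nuclei is Lipschitz on $\Omega$, by the choice of $\Omega$. The integral in $A_j(u,X)$ is $F(u,X_j)$, where

$$
F(u,a)=\int\frac{x}{|x|^3}\,|u(x+a)|^2\,dx .
$$

If $u$ and $v$ are first components of points of $\Omega$, then by (3),

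$$
\begin{aligned}
|F(u,a)-F(v,b)|&\le2R\,\|c_0^2\|_{E'}\,\|u(\cdot+a)-v(\cdot+b)\|_E\\
&\lesssim\|u-v\|_E+|a-b|\,\|\nabla v\|_E .
\end{aligned}
$$

So $A$ is Lipschitz on $\Omega$ for the norm of $\mathcal E$, say with constant $\ell$. Extend each real coordinate $\alpha$ of $A$ by

$$
\widetilde\alpha(z)=\inf_{y\in\Omega}\big(\alpha(y)+\ell\,\|z-y\|_{\mathcal E}\big),\qquad z\in\mathcal E .
$$

By the triangle inequality, $\widetilde\alpha$ is finite, $\ell$-Lipschitz and equal to $\alpha$ on $\Omega$. These coordinates define $\widetilde A$. ∎

## 3. The linear estimate

Let $0<T\le1$ and $I=[0,T]$, and write $L^p_TY=L^p(I;Y)$. Put

$$
W=C(I;L^2)\cap L^2_TE,\qquad Sf(t)=-i\int_0^tU(t-s)f(s)\,ds .
$$

The norm of $W$ is the sum of the two norms. For $f\in L^1_TE'$ the integral is taken in $H^{-1}$.

**Lemma 2.** *There is a constant $C_0$, independent of $T\in(0,1]$, such that*

$$
\|U(\cdot)\phi\|_W\le C_0\|\phi\|_2,\qquad
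\|Sf\|_W\le C_0\|f\|_{L^1_TL^2},\qquad
\|Sf\|_W\le C_0T^{1/8}\|f\|_{L^2_TE'} .
$$

*Proof.* Let $f$ be a step function with values in $L^2\cap L^{4/3}$, and set

$$
m(t)=\int_0^T\|U(t-s)f(s)\|_4\,ds .
$$

By (2) and Young's inequality in time, $\|m\|_{L^2(I)}\lesssim T^{1/4}\|f\|_{L^2_TL^{4/3}}$. We have $\|Sf(t)\|_4\le m(t)$ and

$$
\begin{aligned}
\|Sf(t)\|_2^2&=\int_0^t\!\!\int_0^t\langle U(s'-s)f(s),f(s')\rangle\,ds\,ds'\\
&\le\int_0^Tm(s')\,\|f(s')\|_{4/3}\,ds'\lesssim T^{1/4}\|f\|_{L^2_TL^{4/3}}^2 .
\end{aligned}
$$

Therefore

$$
\|Sf\|_W\lesssim T^{1/8}\|f\|_{L^2_TL^{4/3}}.\tag{5}
$$

In particular,

$$
\Big|\int_0^T\langle U(t)\phi,f(t)\rangle\,dt\Big|=|\langle U(T)\phi,Sf(T)\rangle|\lesssim\|\phi\|_2\,\|f\|_{L^2_TL^{4/3}} .
$$

By duality $\|U(\cdot)\phi\|_{L^2_TL^4}\lesssim\|\phi\|_2$, which together with unitarity gives the first estimate. The second follows from the first by Minkowski's inequality.

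By density, it suffices to prove the third for step functions $f$ with values in $L^2$. Split $f=f_1+f_2$ into step functions with $\|f_1(t)\|_2+\|f_2(t)\|_{4/3}\le2\|f(t)\|_{E'}$. Apply the second estimate to $f_1$, using $\|f_1\|_{L^1_TL^2}\le T^{1/2}\|f_1\|_{L^2_TL^2}$, and apply (5) to $f_2$. ∎

## 4. Proof of the theorem

Let $\Lambda$ be a Lipschitz constant for both $\widetilde G$ and $\widetilde A$. Fix $T\in(0,1]$ such that

$$
\Lambda\,(C_0T^{1/8}+T^2)\le\tfrac12 .\tag{6}
$$

### Step 1. The contraction

For $z\in L^2_T\mathcal E$ define

$$
\Phi(z)(t)=\Big(U(t)\psi^0+S[\widetilde G(z)](t),\ \ X^0+tV^0+\int_0^t(t-s)\,\widetilde A(z(s))\,ds\Big).
$$

By Lemmas 1 and 2, $\Phi$ maps $L^2_T\mathcal E$ to itself, with Lipschitz constant at most the left side of (6). It therefore has a unique fixed point $z=(\psi,X)$. The formula for $\Phi$ shows that $\psi\in C(I;L^2)$, that $X\in C^1(I;\mathbb R^{3n})$, and that the initial conditions hold.

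Condition (6) also holds on every shorter interval $[0,\sigma]$. The unique fixed point there is the restriction of $z$.

### Step 2. The time derivative

Set $z(t)=z^0$ for $t<0$, and put

$$
g(t)=\widetilde G(z(t)),\qquad g^0=\widetilde G(z^0),\qquad r=-\tfrac12\Delta\psi^0+g^0\in L^2 .
$$

Since $U(t)\psi^0-\psi^0=S[-\tfrac12\Delta\psi^0](t)$, the equation for $\psi$ reads

$$
\psi-\psi^0=S\big[g-g^0+\mathbf 1_{\{t\ge0\}}\,r\big].
$$

Both $\psi-\psi^0$ and the function in brackets vanish for $t<0$. On such functions $S$ is a convolution in time, so it commutes with the difference quotient

$$
D_hf(t)=\frac{f(t)-f(t-h)}h,\qquad 0<h<T.
$$

Hence, on $I$,

$$
D_h\psi=S[D_hg]+S\big[h^{-1}\mathbf 1_{[0,h)}\,r\big].\tag{7}
$$

The Lipschitz bound for $\widetilde G$, followed by (7), Lemma 2 and (6), gives

$$
\begin{aligned}
\|D_hg\|_{L^2_TE'}&\le\Lambda\|D_h\psi\|_{L^2_TE}+\Lambda\sup_I|\dot X|\\
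&\le\tfrac12\|D_hg\|_{L^2_TE'}+\Lambda C_0\|r\|_2+\Lambda\sup_I|\dot X| .
\end{aligned}
$$

The left side is finite for each $h$, so it is bounded independently of $h$. Along some sequence $h\to0$, therefore, $D_hg$ converges weakly in $L^2_TE'$ to a limit $\gamma$.

The last term of (7) equals

$$
-iU(t)\,\frac1h\int_0^{\min(t,h)}U(-s)r\,ds .
$$

Its $L^2$ norm is at most $\|r\|_2$, and it tends to $-iU(t)r$ in $L^2$ for each $t>0$. Also, $S:L^2_TE'\to L^2_TL^2$ is bounded and linear, so it preserves weak convergence. Along our sequence we thus have

$$
D_h\psi\rightharpoonup w:=S\gamma-iU(\cdot)r\quad\text{in }L^2_TL^2,
$$

and $w\in W$ by Lemma 2. Passing to the limit in

$$
\int_0^tD_h\psi(s)\,ds=\frac1h\int_{t-h}^t\psi(s)\,ds-\psi^0
$$

gives $\psi(t)=\psi^0+\int_0^tw(s)\,ds$. Since $w\in C(I;L^2)\cap L^2_TE$, we conclude that

$$
\psi\in C^1(I;L^2)\cap C(I;E).
$$

### Step 3. Existence

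We now know that $z\in C(I;\mathcal E)$. By Lemma 1, $g\in C(I;L^2)$ and $\widetilde A(z)$ is continuous. So $X$ is of class $C^2$, with $\ddot X=\widetilde A(z)$. Differentiating $\psi=U(\cdot)\psi^0+Sg$ in $H^{-2}$ gives

$$
\tfrac12\Delta\psi=g-i\dot\psi\in C(I;L^2),
$$

and hence $\psi\in C(I;H^2)$.

Thus $z$ is continuous in $H^2\times\mathbb R^{3n}$, and there is $\tau\in(0,T]$ with $z([0,\tau])\subset\Omega$. On $\Omega$ we have $\widetilde G=G$ and $\widetilde A=A$. Therefore $z$ solves (1) on $[0,\tau]$ and lies in the stated class.

### Step 4. Uniqueness

Let $\hat z$ be any solution on $[0,\tau]$ in the stated class, with the same initial data. Put

$$
\sigma=\sup\{t\in[0,\tau]:\hat z([0,t])\subset\Omega\}.
$$

Then $\sigma>0$ by continuity. On $[0,\sigma)$, $\hat z$ solves (1) with $\widetilde G,\widetilde A$ in place of $G,A$. By Duhamel's formula it is a fixed point of $\Phi$ in $L^2_\sigma\mathcal E$. Step 1 and continuity give $\hat z=z$ on $[0,\sigma]$.

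In particular $\hat z(\sigma)\in\Omega$. Since $\Omega$ is open, this forces $\sigma=\tau$. Hence $\hat z=z$ on $[0,\tau]$. ∎

**Remark.** The form of the exchange term was used in only one sentence of the proof of Lemma 1. The theorem therefore holds, with the same proof, when $\lambda|\psi|^{2q-2}\psi$ is replaced by $f(\psi)$ for any locally Lipschitz map $f:\mathbb C^N\to\mathbb C^N$ with $f(0)=0$.
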